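\documentclass[10pt,a4paper]{article}
\usepackage[left=3cm,right=3cm,top=3.2cm,bottom=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\Br}{\mathsf{Br}}
\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ud}{\mathrm d}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}

\title{Controllability with fractional multiplicative noise:\\ a Kalman criterion for adapted controls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We decide when a linear system, multiplied by independent fractional Brownian
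motions with arbitrary Hurst indices in $(1/4,1)$, can be controlled through its
drift by an adapted control. Null controllability and approximate controllability
are both equivalent to one finite algebraic condition. If no Hurst index equals
$1/2$, this is Kalman's rank condition for the algebra generated by the drift and
noise matrices, a condition known to be insufficient for Brownian noise. In that
case we also find the exact order of the cost of fast controls, which is the same
with and without advance knowledge of the noise. Finally, the same algebraic
condition characterizes null controllability of coupled heat equations with
fractional noise and a localized control.
\end{abstract}

\tableofcontents

\section{Introduction}

Kalman's theorem \cite{Kal60} says that $\dot x=Ax+Bu$ is controllable exactly when
the smallest $A$-invariant subspace containing the range of $B$ is the whole space.
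Once the state is multiplied by noise, and the control has to be adapted, the
situation changes. For Brownian noise, Peng \cite{Pen94} showed that exact
controllability requires a control of full rank in the diffusion term. Buckdahn,
Quincampoix and Tessitore \cite{BQT06} and Goreac \cite{Gor08} characterized
approximate controllability by a conditional invariance property. L\"u and Zhang
\cite{LZ16} observed that null and approximate controllability are not stable under
small perturbations of the coefficients. A classification by finite rank tests, for
several Brownian motions and controls in both drift and diffusion, was obtained
recently by L\"u and Wang \cite{LW26}.

These results rest on It\^o calculus. For fractional Brownian motion there is a
substantial theory of \emph{optimal} control, from the linear-quadratic problems of
Hu and Zhou \cite{HZ05} to maximum principles \cite{HHS13,ZH22} and dynamic
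programming \cite{HHL26}. To our knowledge, the prior question has remained open:
which linear systems with multiplicative fractional noise can be steered to rest by
an adapted control? We answer it for all Hurst indices above $1/4$, and for any
combination of fractional and Brownian noises.

\subsection{Problem formulation}

Let $\beta^1,\dots,\beta^q$ be independent fractional Brownian motions with Hurst
indices $H_1,\dots,H_q\in(1/4,1)$, and let $(\F_t)$ be their completed natural
filtration. Given $A,C_1,\dots,C_q\in\R^{n\times n}$ and $B\in\R^{n\times m}$, consider
\begin{equation}\label{eq:sys}
 \ud x_t=(Ax_t+Bu_t)\,\ud t+\sum_{j=1}^q C_jx_t\circ\ud\beta^j_t,\qquad x_0=x\in\R^n .
\end{equation}
The integrals are geometric rough integrals. Thus they are Stratonovich integrals
for Brownian noise, and Young integrals if all $H_j>1/2$. With $\Phi_{t,s}$ the flow
of the uncontrolled equation, the state is given by the mild formula
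\begin{equation}\label{eq:mild}
 x_t=\Phi_{t,0}\,x+\int_0^t\Phi_{t,s}Bu_s\,\ud s ,
\end{equation}
which we take as its definition. We use two classes of progressively measurable
controls:
\[
 \mathcal A_T=\Big\{u:\int_0^T|u_t|\,\ud t\in L^p\text{ for some }p>1\Big\},\qquad
 \mathcal U_T=\Big\{u:\sup_{t\le T}|u_t|\in L^p\text{ for all }p<\infty\Big\}.
\]
The usual square integrable controls lie between them. Our positive results use
controls in $\mathcal U_T$, and our negative results hold for all of $\mathcal A_T$.

The problem is to find all coefficients for which every initial state can be driven
to $x_T=0$ almost surely, and all those for which the terminal states are dense in
$L^p(\F_T;\R^n)$.

\subsection{Brownian versus fractional noise}\label{sec:examples}

The simplest nontrivial system is
\begin{equation}\label{eq:ex}
 \ud x^1_t=x^2_t\circ\ud\beta_t,\qquad \ud x^2_t=u_t\,\ud t,\qquad x_0=(1,0).
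\end{equation}
A controller who knows the path of $\beta$ can bring it to rest for any Hurst index
$H$. If $H=1/2$ and $u\in\mathcal A_T$, then $x^1$ is a martingale, so $\E x^1_T=1$
whatever the control. We will see that for every $H\neq1/2$ an adapted control brings
\eqref{eq:ex} to rest in time $T\le1$, and that the least expected energy is of order
$T^{-1-2H}$.

Brownian noise can also destroy controllability that was present without it. Replace
the first equation by $\ud x^1=x^2\,\ud t+\varepsilon x^2\circ\ud\beta$ with
$\varepsilon\ne0$. By Theorem \ref{thm:intro} below, this double integrator is null
controllable exactly when $H\ne1/2$. If $H=1/2$, controllability is restored by
adding $\varepsilon' x^2\circ\ud\beta'$, for any $\varepsilon'\ne0$ and any
independent fractional noise $\beta'$ with index in $(1/4,1)\setminus\{1/2\}$.

\subsection{Setting, main results and ideas of proof}

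Split the noises into Brownian and fractional ones, and introduce the It\^o drift:
\[
 \Br=\{j:H_j=\tfrac12\},\qquad \Fr=\{1,\dots,q\}\setminus\Br,\qquad
 \widetilde A=A+\tfrac12\sum_{l\in\Br}C_l^2 .
\]

\begin{defn}\label{def:S}
Let $\cS$ be the smallest subspace of $\R^n$ such that
\begin{itemize}
\item[(a)] $\cS$ contains the range of $B$;
\item[(b)] $C_j\cS\subset\cS$ for every $j\in\Fr$;
\item[(c)] $\widetilde Av\in\cS$ whenever $v\in\cS$ and $C_lv\in\cS$ for every $l\in\Br$.
\end{itemize}
\end{defn}

One computes $\cS$ by applying (b) and (c) to the range of $B$ at most $n$ times. If
$\Br=\emptyset$, then $\cS$ is spanned by the columns of $B$ and their images under
all products of $A,C_1,\dots,C_q$. In that case $\cS=\R^n$ is Kalman's rank condition
for the algebra generated by these matrices.

The next statement collects our results. Precise versions are Theorems
\ref{thm:criterion}, \ref{thm:cost} and \ref{thm:heat}.

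\begin{thm}\label{thm:intro}
\begin{itemize}
\item[(i)] System \eqref{eq:sys} is null controllable by adapted controls if and only
if $\cS=\R^n$. The same condition is equivalent to approximate controllability in
$L^p$. Neither property depends on $T>0$ or on $p\in(1,\infty)$.
\item[(ii)] If $\Br=\emptyset$, the null controllable states are exactly those in
$\cS$. For $x\in\cS\setminus\{0\}$, the least expected energy of a null control is
of order $T^{-1-2w(x)}$ as $T\to0$, where $w(x)$ is an explicit weighted word length.
Anticipating controls lower it by at most a constant factor.
\item[(iii)] A system of $n$ heat equations coupled through $A,C_1,\dots,C_q$, with a
control acting through $B$ on an arbitrary nonempty open set, is null controllable
if and only if $\cS=\R^n$.
\end{itemize}
\end{thm}

\medskip\noindent{\bf Ideas of proof.}
Put $G_t=\Phi_{t,0}^{-1}$. By \eqref{eq:mild}, a null control is an adapted solution of
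\[
 \int_0^TG_tBu_t\,\ud t=-x .
\]
We call a vector attainable if the left side can approximate it on an interval of
length $h$, with an error and a control size that are both polynomial in $h$. If $v$
is attainable, we can produce any sum $\sum_k\lambda_k(G_{t_k}-G_{t_{k+1}})v$ in which
$\lambda_k$ is known at time $t_k$. To leading order, the $k$th term is
$\lambda_k\sum_j(\beta^j_{t_{k+1}}-\beta^j_{t_k})C_jv$. We take $\lambda_k$
proportional to the \emph{previous} increment of $\beta^i$. Consecutive increments
have correlation
\begin{equation}\label{eq:rho}
 \rho_i=2^{2H_i-1}-1,
\end{equation}
so a law of large numbers turns the sum into $C_iv$, provided $H_i\ne1/2$. Rougher
fractional noises would dominate this sum, and we remove them by induction on the
Hurst index. Brownian terms cannot be removed, but they are martingale differences
and average out. For the drift this averaging is no longer sufficient, which is the
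origin of the side condition in (c).

Polynomial approximations on dyadic intervals then combine into an exact null control.
The errors on successive intervals are dependent, so we multiply them by H\"older's
inequality with infinitely many factors. This requires moments whose order grows as
the interval shrinks.

\subsection{Contributions}

On the control side, the result is a complete criterion for non-semimartingale
multiplicative noise. When $\Fr=\emptyset$, the orthogonal complement of $\cS$ is the
conditionally invariant subspace of \cite{BQT06,Gor08}. That case of Theorem
\ref{thm:intro}(i) belongs to the Brownian theory \cite{BQT06,Gor08,LW26}, and we
claim no novelty for it. What is new is every case with $\Fr\ne\emptyset$. Definition
\ref{def:S} shows that adding a fractional noise never destroys controllability, and
that controllability is an open condition when $\Br=\emptyset$. Part (ii) extends
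Seidman's asymptotics \cite{Sei88} for deterministic fast controls. Part (iii)
complements the Kalman conditions for deterministic parabolic systems \cite{ABDG09}
and for backward Brownian ones \cite{Fad26}. For forward Brownian systems, Liu
\cite{Liu14} showed that controllability can be lost by changing the noise coupling.

On the side of stochastic analysis, the work lies in making the controls adapted.
For anticipating controls one only has to invert the random Gramian
$\int_0^TG_tBB^\top G_t^\top\ud t$, a question of the kind treated by H\"ormander
theory for rough paths \cite{HP13}. The resulting control depends on the whole path.
Our construction draws on several earlier ideas. Absorbing a linear rough term into
its flow is used for control problems in \cite{ZH22} and, in the mild form
\eqref{eq:mild}, in \cite{FGHT26}. The predictability of fractional increments
underlies arbitrage and high-frequency trading results \cite{Che03,GMR21,Dol26}.
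Enlarging a set of available directions step by step is the saturation method of
geometric control \cite{JK81}. The dyadic iteration goes back to Lebeau and Robbiano
\cite{LR95} and was used for Brownian heat equations by L\"u \cite{Lu11}. Moment
bounds for the flow come from \cite{CLL13,FR13}.

\subsection{Structure of the paper}

Section \ref{sec:prelim} fixes notation and states the rough path facts we use.
Section \ref{sec:att} shows that every vector of $\cS$ is attainable. Section
\ref{sec:solve} proves the criterion, Section \ref{sec:cost} determines the cost of
fast controls, and Section \ref{sec:heat} treats heat equations. The short-time
expansion of the flow is proved in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Frequently used notation}

We treat time as an additional noise by setting $\beta^0_t=t$, $H_0=1$, $C_0=A$, and
we put $H_*=\min_jH_j>1/4$. A \emph{word} is a finite sequence $I=(i_1,\dots,i_k)$ of
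letters in $\{0,\dots,q\}$. Its length, weight and matrix are
\[
 |I|=k,\qquad w(I)=H_{i_1}+\dots+H_{i_k},\qquad C_I=C_{i_k}\cdots C_{i_1}.
\]
The empty word has weight $0$ and matrix $\Id$. Only finitely many words have weight
below any given bound. We will repeatedly use
\begin{equation}\label{eq:quarter}
 \tfrac12+2H_*>1 .
\end{equation}
In particular, a word of weight at most $1$ containing a Brownian letter has length
at most $2$.

We work on the canonical space. The shift $\theta_s\beta=\beta_{s+\cdot}-\beta_s$
preserves $\PP$. If $\xi$ is $\F_t$-measurable, then $\xi\circ\theta_s$ is
$\F_{s+t}$-measurable. The norm of $L^p(\PP)$ is $\|\cdot\|_p$, and matrices carry
the operator norm.

\subsection{Rough path theory}

Fix $\varrho\in(2\vee H_*^{-1},4)$ close to the left endpoint. Piecewise linear
approximations of $\beta$ converge to a geometric $\varrho$-rough path
\cite{CQ02}, \cite[Ch.~15]{FV10}. Write
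\[
 S^I_{s,t}=\int_{s<r_1<\dots<r_k<t}\ud\beta^{i_1}_{r_1}\cdots\ud\beta^{i_k}_{r_k},
 \qquad S^\emptyset_{s,t}=1,
\]
for the iterated integrals of $(\beta^0,\dots,\beta^q)$. We need four standard facts.

\begin{itemize}
\item[(R1)] Let $X_{s,t}$ be the homogeneous $\varrho$-variation norm of the lift on
$[s,t]$. Then $X=X_{0,1}$ has a Gaussian tail \cite[Ch.~15]{FV10}. By \cite{Lyo98},
$|S^I_{s,t}|\le(c_0X_{s,t})^{|I|}$, with additional factorial decay, and
\[
 \Phi_{t,s}=\sum_IS^I_{s,t}\,C_I .
\]
The flow is continuous and invertible, $\Phi_{t,r}\Phi_{r,s}=\Phi_{t,s}$, and it is
the limit of the flows of the piecewise linear approximations.

\item[(R2)] We have $S^I_{s+a,s+b}=S^I_{a,b}\circ\theta_s$. The joint law of
$\big(h^{-w(I)}S^I_{ha,hb}\big)_{I,\,a\le b}$ does not depend on $h>0$.

\item[(R3)] If some Brownian letter occurs in $I$ an odd number of times, then
$\E[S^I_{s,t}\mid\F_s]=0$. Indeed, reflecting that Brownian motion after time $s$
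preserves $\PP$, fixes $\F_s$ and changes the sign of $S^I_{s,t}$. For $l\in\Br$ we
have $S^{(l,l)}_{s,t}=\frac12(\beta^l_t-\beta^l_s)^2$, whose conditional mean is
$\frac12(t-s)$.

\item[(R4)] For every $M$ there are $c,b\ge1$ such that, whenever $\max_j|C_j|\le M$,
\[
 \Big\|\sup_{0\le s\le t\le1}|\Phi_{t,s}^{\pm1}|\Big\|_p\le\exp(cp^b),\qquad p\ge1 .
\]
Indeed, cut $[0,1]$ greedily into intervals on which $X_{s,t}$ is below a fixed
threshold. By \cite{CLL13} and \cite[Sec.~3]{FR13}, their number $\mathcal N$
satisfies $\PP(\mathcal N>r)\le C\exp(-r^\nu/C)$ for some $\nu>1$. For a small
threshold, (R1) gives $|\Phi-\Id|\le1/2$ within each interval. The supremum is
therefore at most $2^{\mathcal N}$.
\end{itemize}

\subsection{Orders of magnitude}

\begin{defn}\label{def:O}
Let $\xi_h$, $h\in(0,1]$, be random vectors or matrices. We write $\xi_h=\cO(h^a)$ if
for every $\varepsilon>0$ there is $\eta>0$ such that
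\[
 \sup_{0<h\le1}h^{\varepsilon-a}\,\|\xi_h\|_{Ph^{-\eta}}<\infty\qquad\text{for every }P\ge1 .
\]
If $\xi_h$ depends on further indices, $\eta$ and the bounds must be uniform in them.
\end{defn}

Note that $\eta$ can always be decreased. The following rules will be used freely.

\begin{itemize}
\item[(O1)] Exponents add under products, by H\"older's inequality. Shifts and
conditional expectations preserve orders. A sum of $O(h^{-N})$ terms of order
$\cO(h^a)$ is $\cO(h^{a-N})$. If $\xi_h=\cO(h^a)$ and $\delta\le h$ with
$\delta\asymp h^k$, then $\xi_\delta=\cO(h^{ka})$, which we also write as
$\cO(\delta^a)$.
\item[(O2)] A Gaussian polynomial of bounded degree with $L^2$ norm $O(h^a)$ is
$\cO(h^a)$, by hypercontractivity. By (R1) and (R2),
$\sup_{t\le h}|S^I_{s,s+t}|=\cO(h^{w(I)})$ for each word $I$.
\item[(O3)] If $D_1,\dots,D_K$ are martingale differences of order $\cO(h^a)$ and
$K\asymp h^{-N}$, then $\sum_kD_k=\cO(K^{1/2}h^a)$. This follows componentwise from
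Burkholder's inequality $\|\sum D_k\|_p\le(p-1)(\sum\|D_k\|_p^2)^{1/2}$, $p\ge2$.
\end{itemize}

\begin{lemma}\label{lem:exp}
Let $\mathcal J$ be a finite set of words and $a=\min_{I\notin\mathcal J}w(I)$.
Uniformly in $s\ge0$ and over bounded sets of matrices $C_j$,
\begin{gather}
 \sup_{t\le h}\Big|\Phi_{s+t,s}-\sum_{I\in\mathcal J}S^I_{s,s+t}C_I\Big|=\cO(h^a),\qquad
 \sup_{t\le h}\big|\Phi^{\pm1}_{s+t,s}-\Id\big|=\cO(h^{H_*}),\label{eq:exp}\\
 \Phi_{s+h,s}^{-1}=\Id-\sum_{j=0}^q(\beta^j_{s+h}-\beta^j_s)\,C_j+\cO(h^{2H_*}).\label{eq:inv}
\end{gather}
\end{lemma}

The proof is in Appendix \ref{app}.

\section{Attainable directions}\label{sec:att}

For Section \ref{sec:cost} we need estimates that are uniform in the coefficients.
We therefore fix the Hurst indices and a bounded set $\Theta$ of tuples
$(A,B,C_1,\dots,C_q)$. In this section a \emph{vector} is a bounded function
$\Theta\to\R^n$, controls may depend on the element of $\Theta$, and all orders are
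uniform over $\Theta$. Outside Section \ref{sec:cost}, $\Theta$ will be a single point.

\subsection{Definition and a transfer principle}

For a control $u$ with bounded support put $Lu=\int_0^\infty G_tBu_t\,\ud t$, where
$G_t=\Phi_{t,0}^{-1}$.

\begin{defn}\label{def:att}
A vector $v$ is \emph{attainable} if there are $a>0$, $N\ge0$ and adapted step
processes $u^h$ supported in $[0,h]$, $h\in(0,1]$, such that
\[
 \sup_t|u^h_t|=\cO(h^{-N}),\qquad Lu^h=v+\cO(h^a).
\]
\end{defn}

Replacing $u^h$ by $u^{h^k}$ makes $a$ as large as we wish, at the expense of $N$.
Attainable vectors form a linear space.

\begin{lemma}\label{lem:transfer}
Let $v_1,\dots,v_r$ be attainable, and suppose that for some $a>0$ and $N\ge0$
\[
 v=\sum_k\sum_{\iota=1}^r\xi_{k,\iota}\,G_{t_k}v_\iota+\cO(h^a).
\]
Here the sum runs over $O(h^{-N})$ deterministic times $t_k\in[0,h]$, and
$\xi_{k,\iota}=\cO(h^{-N})$ is real and $\F_{t_k}$-measurable. Then $v$ is attainable.
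\end{lemma}

\begin{proof}
Choose controls $u^h_\iota$ with $e_\iota:=Lu^h_\iota-v_\iota=\cO(h^{2N+a})$, extended
by zero to negative times. The process
\[
 u_t=\sum_{k,\iota}\xi_{k,\iota}\,(u^h_\iota\circ\theta_{t_k})_{t-t_k}
\]
is an adapted step process of polynomial size, supported in $[0,2h]$. Since
$G_{s+t}=G_s\,(G_t\circ\theta_s)$,
\[
 Lu=\sum_{k,\iota}\xi_{k,\iota}\,G_{t_k}\big(v_\iota+e_\iota\circ\theta_{t_k}\big)=v+\cO(h^a)
\]
by (O1) and \eqref{eq:exp}. It remains to replace $h$ by $h/2$.
\end{proof}

\subsection{Saturation}

\begin{prop}\label{prop:sat}
\begin{itemize}
\item[(a)] The columns of $B$ are attainable.
\item[(b)] If $v$ is attainable, then so is $C_iv$ for every $i\in\Fr$.
\item[(c)] If $v$ and all $C_lv$, $l\in\Br$, are attainable, then so is $\widetilde Av$.
\end{itemize}
In particular, for a single system every vector of $\cS$ is attainable.
\end{prop}

\begin{proof}
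For (a), the constant control $e/h$ on $[0,h]$ gives $Lu=Be+\cO(h^{H_*})$. In the rest
of the proof, $\gamma>0$ denotes an exponent that depends only on the Hurst indices
and may decrease from line to line.

\medskip\noindent\textbf{Step 1. (A common scheme)}
Fix an integer $\nu\ge2$ with $(\nu+1)(1-H_j)>1/2$ for all $j\ge1$. Put
\[
 K=\lceil h^{-\nu}\rceil,\qquad \delta=\frac h{K+1}\asymp h^{\nu+1},\qquad
 t_k=k\delta\quad(0\le k\le K+1).
\]
Write $\Delta^j_k$, $S^I_k$ and $\Phi_k$ for the increment of $\beta^j$, the iterated
integrals and the flow over $[t_k,t_{k+1}]$.

Let $v$ be attainable, and let $\mathcal I$ be a finite set of words such that $C_Iv$
is attainable for all $I\in\mathcal I$. Define
\[
 R_k=\Phi_kv-\sum_{I\in\mathcal I}S^I_k\,C_Iv .
\]
Because $G_{t_{k+1}}=G_{t_k}\Phi_k^{-1}$, we have the exact identity
\[
 G_{t_k}\Phi_k^{-1}R_k=G_{t_k}v-\sum_{I\in\mathcal I}S^I_k\,G_{t_{k+1}}C_Iv ,
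\]
in which $S_k^I$ is $\F_{t_{k+1}}$-measurable. By Lemma \ref{lem:transfer}, a vector
$v'$ is therefore attainable as soon as
\begin{equation}\label{eq:goal}
 \sum_{k=1}^K\lambda_k\,G_{t_k}\Phi_k^{-1}R_k=v'+\cO(h^\gamma)
\end{equation}
for some real $\F_{t_k}$-measurable $\lambda_k=\cO(K^{-1}\delta^{-\alpha})$, with
$\alpha\in(0,1]$.

Call $M_k$ \emph{centred} if it is $\F_{t_{k+1}}$-measurable and
$\E[M_k\mid\F_{t_k}]=0$. If $M_k=\cO(\delta^\sigma)$ is centred, then (O3) and
$K^{-1}\asymp\delta/h$ give
\begin{equation}\label{eq:avg}
 \sum_{k=1}^K\lambda_kG_{t_k}M_k=\cO\big(K^{-1/2}\delta^{\sigma-\alpha}\big)
 =\cO\big(h^{-1/2}\delta^{\sigma-\alpha+1/2}\big).
\end{equation}

\medskip\noindent\textbf{Step 2. (Isolating one Hurst index)}
We prove (b) by induction on $H_i$. Assume it holds for all $j\in\Fr$ with $H_j<H_i$.
Let $\mathcal I$ consist of the words of weight at most $H_i$ in these letters,
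including the empty word. By the induction hypothesis, $C_Iv$ is attainable for
$I\in\mathcal I$.

Since $H_i<1$, a word of weight at most $H_i$ outside $\mathcal I$ is of one of the
following types, by \eqref{eq:quarter}:
\[
 (j)\ \text{ with }H_j=H_i;\qquad\qquad (l),\ (j,l)\text{ or }(l,j)\ \text{ with }l\in\Br,\ j\in\Fr .
\]
Lemma \ref{lem:exp} expands $R_k$ into the terms $S_k^IC_Iv$ for these words, with
remainder $\cO(\delta^{H_i+\gamma})$. We multiply this expansion by $\Phi_k^{-1}$ and
use \eqref{eq:inv}. The product of $\Phi_k^{-1}-\Id$ with a term of the first type is
$\cO(\delta^{H_i+H_*})$. Its product with a term of length two is
$\cO(\delta^{1/2+2H_*})$. Its product with $\Delta_k^lC_lv$ equals
\[
 -\sum_{j\in\Fr}\Delta^j_k\Delta^l_k\,C_jC_lv+\cO(\delta),\qquad\text{where }
 \Delta^j_k\Delta^l_k=S_k^{(j,l)}+S_k^{(l,j)} .
\]
Consequently
\begin{equation}\label{eq:frac}
 \Phi_k^{-1}R_k=\sum_{j:\,H_j=H_i}\Delta^j_k\,C_jv+M_k+\cO(\delta^{H_i+\gamma}).
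\end{equation}
Here $M_k$ is a combination, with bounded deterministic coefficients, of iterated
integrals containing exactly one Brownian letter. By (R3) it is centred, and
$M_k=\cO(\delta^{1/2})$.

\medskip\noindent\textbf{Step 3. (Prediction)}
As $H_i\ne1/2$, the number $\rho_i$ in \eqref{eq:rho} is nonzero. Take
\[
 \lambda_k=\frac{\Delta^i_{k-1}}{\rho_iK\delta^{2H_i}},
\]
which is $\F_{t_k}$-measurable and $\cO(K^{-1}\delta^{-H_i})$. In the sum
\eqref{eq:goal}, the remainder in \eqref{eq:frac} contributes $\cO(\delta^\gamma)$. By
\eqref{eq:avg}, the terms $M_k$ contribute $\cO(h^{-1/2}\delta^{1-H_i})$, a positive
power of $h$ by the choice of $\nu$. Replacing $G_{t_k}$ by $\Id$ in the main term
costs $\cO(h^{H_*})$. Hence the sum in \eqref{eq:goal} equals
\[
 \sum_{j:\,H_j=H_i}\Sigma_j\,C_jv+\cO(h^\gamma),\qquad
 \Sigma_j=\frac1{\rho_iK}\sum_{k=1}^KZ^i_{k-1}Z^j_k,\qquad Z^j_k=\delta^{-H_i}\Delta^j_k .
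\]
The sequences $Z^j$ are independent, stationary and Gaussian, with covariance
\[
 r(k)=\tfrac12\big(|k+1|^{2H_i}+|k-1|^{2H_i}-2|k|^{2H_i}\big),\qquad
 r(1)=\rho_i,\qquad|r(k)|\lesssim(1+|k|)^{2H_i-2}.
\]
Thus $\E\Sigma_j=\mathbf 1_{j=i}$. With $\kappa=\min(2-2H_i,1/4)$, Wick's formula gives
\[
 \operatorname{Var}\Sigma_j\lesssim\frac1{K^2}\sum_{k,k'=1}^K
 \Big(r(k-k')^2+|r(k-k'-1)\,r(k-k'+1)|\Big)\lesssim K^{-2\kappa}.
\]
By (O2), $\Sigma_j=\mathbf 1_{j=i}+\cO(K^{-\kappa})$. So \eqref{eq:goal} holds with
$v'=C_iv$, and (b) follows.

\medskip\noindent\textbf{Step 4. (The drift)}
Assume the hypothesis of (c). Let $\mathcal I$ consist of the words of weight at most
$1$ that either have only letters in $\Fr$, or have a Brownian first letter followed
only by letters in $\Fr$. By (b), $C_Iv$ is attainable for each of them. By
\eqref{eq:quarter}, the other words of weight at most $1$ are $(0)$, the words
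$(l,l')$ with $l,l'\in\Br$, and the words $(j,l)$ with $l\in\Br$, $j\in\Fr$,
$H_j<1/2$. Lemma \ref{lem:exp} gives
\begin{gather*}
 R_k=\delta\widetilde Av+M_k+\cO(\delta^{1+\gamma}),\\
 M_k=\sum_{(j,l)}S_k^{(j,l)}C_lC_jv
 +\sum_{(l,l')}\Big(S_k^{(l,l')}-\tfrac\delta2\mathbf 1_{l=l'}\Big)C_{l'}C_lv .
\end{gather*}
By (R3), $M_k$ is centred. Its order is $\cO(\delta^{\sigma})$ with
$\sigma=\min(1,\frac12+H_*)>\frac34$. Since $\sigma+H_*>1$, we have
$(\Phi_k^{-1}-\Id)R_k=\cO(\delta^{1+\gamma})$, so $\Phi_k^{-1}R_k$ has the same
expansion as $R_k$.

Take $\lambda_k=1/(K\delta)$. By \eqref{eq:avg}, the terms $M_k$ contribute
$\cO(h^{-1/2}\delta^{1/4})=\cO(h^{1/4})$ to the sum in \eqref{eq:goal}. The remainder
contributes $\cO(\delta^\gamma)$. The main term is
$K^{-1}\sum_kG_{t_k}\widetilde Av=\widetilde Av+\cO(h^{H_*})$. This proves (c).
\end{proof}

\section{Solving the controllability problem}\label{sec:solve}

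\subsection{From approximate to exact null controls}

\begin{prop}\label{prop:exact}
Suppose that the vectors of a fixed basis of $\R^n$ are attainable. Then there are
$N\ge0$ and adapted $\R^{m\times n}$-valued processes $U^h$ supported in $[0,h]$ such
that, uniformly over $\Theta$,
\[
 \sup_t|U^h_t|=\cO(h^{-N}),\qquad \Id+\int_0^hG_tBU^h_t\,\ud t=0\quad\text{a.s.}
\]
Thus $u=U^hx$ steers $x$ to $0$ at time $h$.
\end{prop}

\begin{proof}
By linearity there are adapted matrix-valued step processes $V^h$, supported in
$[0,h]$, with
\[
 \sup_t|V^h_t|=\cO(h^{-N'}),\qquad E^h:=\Phi_{h,0}\,(\Id+LV^h)=\cO(h^2).
\]
Let $h_j=2^{-j}h$ for $j\ge1$, and let $s_1=0$, $s_{j+1}=s_j+h_j$, so that
$s_j\uparrow h$. Define $Y_1=\Id$ and
\[
 U^h_t=(V^{h_j}\circ\theta_{s_j})_{t-s_j}\,Y_j\quad\text{for }t\in[s_j,s_{j+1}),\qquad
 Y_{j+1}=(E^{h_j}\circ\theta_{s_j})\,Y_j .
\]
Then $Y_j$ is $\F_{s_j}$-measurable and $U^h$ is adapted. By \eqref{eq:mild}, $Y_j$ is
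the matrix-valued state at time $s_j$.

Apply Definition \ref{def:O} to both families with $\varepsilon=1$ and a common
$\eta$. Given $P\ge1$, put $P'=\max(1,P/(2^\eta-1))$ and $p_j=P'h_j^{-\eta}$. Then
$\sum_j1/p_j\le h^\eta/P$. For a constant $C$ depending on $P$ but not on $h$ or $j$,
\[
 \|E^{h_j}\|_{p_j}\le Ch_j,\qquad\big\|\sup_t|V_t^{h_j}|\big\|_{p_j}\le Ch_j^{-N'-1}.
\]
H\"older's inequality and the invariance of $\PP$ under shifts give
\begin{gather*}
 \|Y_j\|_{Ph^{-\eta}}\le C^{j-1}2^{-j(j-1)/2},\\
 \Big\|\sup_{s_j\le t<s_{j+1}}|U^h_t|\Big\|_{Ph^{-\eta}}
 \le C^j\,2^{(N'+1)j-j(j-1)/2}\,h^{-N'-1}.
\end{gather*}
The second bound is summable in $j$, so $\sup_t|U^h_t|=\cO(h^{-N'-1})$. In particular
the state is continuous on $[0,h]$. By the first bound it vanishes at time $h$.
\end{proof}

\subsection{The obstruction}

\begin{prop}\label{prop:obs}
Let $z\in\cS^\perp$. There is a process $\psi$ with $\psi_0=z$ and with finite moments
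of all orders such that
\[
 \E\langle x_T,\psi_T\rangle=\langle x,z\rangle
 \qquad\text{for all }T>0,\ x\in\R^n,\ u\in\mathcal A_T .
\]
\end{prop}

\begin{proof}
\noindent\textbf{Step 1. (A dual flow)}
Let $V=\cS^\perp$. Taking orthogonal complements in Definition \ref{def:S} gives
\[
 B^\top V=0,\qquad C_j^\top V\subset V\quad(j\in\Fr),\qquad
 \widetilde A^\top V\subset V+\sum_{l\in\Br}C_l^\top V .
\]
Hence there are linear maps $\widetilde F$ and $F_l$, $l\in\Br$, of $V$ into itself with
\begin{equation}\label{eq:F}
 \widetilde A^\top y+\sum_{l\in\Br}C_l^\top F_ly+\widetilde Fy=0,\qquad y\in V .
\end{equation}
Put $F_j=-C_j^\top|_V$ for $j\in\Fr$ and $F_0=\widetilde F-\frac12\sum_{l\in\Br}F_l^2$.
Let $\Psi$ be the flow on $V$ with matrices $F_0,\dots,F_q$, and set
$\psi_t=\Psi_{t,0}z$.

The product $\boldsymbol\Phi=\Phi\otimes\Psi$ is the flow on $\R^n\otimes V$ with
matrices $\mathbf C_j=C_j\otimes\Id+\Id\otimes F_j$. This is clear for piecewise linear
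drivers and passes to the limit. Define the linear form
$\ell(x\otimes y)=\langle x,y\rangle$. The choice of the $F_j$ and \eqref{eq:F} say that
\begin{equation}\label{eq:ell}
 \ell\,\mathbf C_j=0\quad(j\in\Fr),\qquad
 \ell\Big(\mathbf C_0+\tfrac12\sum_{l\in\Br}\mathbf C_l^2\Big)=0 .
\end{equation}

\medskip\noindent\textbf{Step 2. (A conservation law)}
Expand $\boldsymbol\Phi_{t+\delta,t}$ up to weight $1$ by Lemma \ref{lem:exp}, apply
$\ell$, and condition on $\F_t$. Nonempty words with only fractional letters vanish
by the first identity in \eqref{eq:ell}. Words with exactly one Brownian letter, or
with two different ones, vanish by (R3). The words $(0)$ and $(l,l)$ cancel by (R3)
and the second identity in \eqref{eq:ell}. So, for some $\gamma>0$ and uniformly in $t$,
\[
 \E[\ell\,\boldsymbol\Phi_{t+\delta,t}\mid\F_t]=\ell+\cO(\delta^{1+\gamma}).
\]
For a uniform partition $(t_k)$ of $[s,T]$ with mesh $\delta$, write
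\[
 \ell\,\boldsymbol\Phi_{T,s}-\ell
 =\sum_k\ell\,(\boldsymbol\Phi_{t_{k+1},t_k}-\Id)\,\boldsymbol\Phi_{t_k,s}.
\]
By (R4) and the Cauchy--Schwarz inequality, the conditional expectation of this sum
given $\F_s$ has $L^1$ norm $O(\delta^{\gamma/2})$. Letting $\delta\to0$ yields
$\E[\ell\,\boldsymbol\Phi_{T,s}\mid\F_s]=\ell$.

\medskip\noindent\textbf{Step 3. (Conclusion)}
By \eqref{eq:mild},
\[
 \langle x_T,\psi_T\rangle=\ell\,\boldsymbol\Phi_{T,0}(x\otimes z)
 +\int_0^T\ell\,\boldsymbol\Phi_{T,s}(Bu_s\otimes\psi_s)\,\ud s .
\]
By (R4) and $u\in\mathcal A_T$, the integrand is absolutely integrable on
$[0,T]\times\Omega$. Since $Bu_s\otimes\psi_s$ is $\F_s$-measurable, Step 2 gives
\[
 \E\langle x_T,\psi_T\rangle=\langle x,z\rangle+\int_0^T\E\langle Bu_s,\psi_s\rangle\,\ud s .
\]
The last term vanishes because $\psi_s\in V$.
\end{proof}

\subsection{The criterion}

\begin{thm}\label{thm:criterion}
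Let $H_1,\dots,H_q\in(1/4,1)$. For every $T>0$, $p\in(1,\infty)$ and $x\in\R^n$,
\begin{equation}\label{eq:anc}
 \inf_{u\in\mathcal A_T}\|x_T\|_p=0\quad\Longleftrightarrow\quad x\in\cS .
\end{equation}
Moreover, the following are equivalent.
\begin{itemize}
\item[(i)] $\cS=\R^n$.
\item[(ii)] For all $T>0$ and $x\in\R^n$ there is $u\in\mathcal U_T$ with $x_T=0$ a.s.
\item[(iii)] For all $T>0$, $x\in\R^n$ and $p\in(1,\infty)$, the set
$\{x_T:u\in\mathcal U_T\}$ is dense in $L^p(\F_T;\R^n)$.
\item[(iv)] For some $T>0$ and $p\in(1,\infty)$, we have
$\inf_{u\in\mathcal A_T}\|x_T\|_p=0$ for all $x\in\R^n$.
\end{itemize}
\end{thm}

\begin{proof}
If $x\in\cS$, then $x$ is attainable by Proposition \ref{prop:sat}. The control $-u^h$
gives $x_T=\Phi_{T,0}(x-Lu^h)$, which tends to $0$ in $L^p$ as $h\to0$. If
$x\notin\cS$, choose $z\in\cS^\perp$ with $\langle x,z\rangle=1$. Proposition
\ref{prop:obs} gives $\|x_T\|_p\ge1/\|\psi_T\|_{p/(p-1)}$ for all $u\in\mathcal A_T$.
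This proves \eqref{eq:anc}, and with it (iv)$\Rightarrow$(i). Each of (ii) and (iii)
implies (iv).

Assume (i). Propositions \ref{prop:sat} and \ref{prop:exact} with $h=T\wedge1$ give
(ii). For (iii), continuity of $\beta$ shows that $\F_T$ is generated by the
$\F_{T-\tau}$, $\tau>0$. So it suffices to approximate a bounded
$\F_{T-\tau}$-measurable $\xi$. Let $h\le\min(\tau,T/2,1)$. Steer the state to $0$ on
$[0,h]$ and use no control until $T-h$. On $[T-h,T]$ apply
$-(V^h\circ\theta_{T-h})_{t-T+h}\,\xi$, with $V^h$ as in the proof of Proposition
\ref{prop:exact}. Then
\[
 x_T=\big((\Phi_{h,0}-E^h)\circ\theta_{T-h}\big)\,\xi=\xi+\cO(h^{H_*}).\qedhere
\]
\end{proof}

\section{The cost of fast controls}\label{sec:cost}

In this section $\Br=\emptyset$ and $B\ne0$. For $w\ge0$ let
\[
 \cS_w=\operatorname{span}\{C_Ib:\ w(I)\le w,\ b\text{ a column of }B\}.
\]
These spaces increase to $\cS$. For $x\in\cS\setminus\{0\}$ put
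$w(x)=\min\{w:x\in\cS_w\}$. Going through the words in order of weight, we obtain a
basis $e_k=C_{I_k}b_k$ of $\cS$, with weights $w_k=w(I_k)$, such that
$\cS_w=\operatorname{span}\{e_k:w_k\le w\}$ for all $w$. Define the dilation
$\Lambda_T$ of $\cS$ by $\Lambda_Te_k=T^{w_k}e_k$.

Let $\mathcal E_T(x)$ be the infimum of $\E\int_0^T|u_t|^2\ud t$ over adapted controls
with $x_T=0$ a.s. Let $\mathcal E^{\rm ant}_T(x)$ be the same infimum over all jointly
measurable controls, which may depend on the entire noise path.

\begin{thm}\label{thm:cost}
Assume that no Hurst index equals $1/2$. If $x\notin\cS$, then
$\mathcal E_T(x)=\mathcal E^{\rm ant}_T(x)=\infty$. There is $c>0$ such that, for all
$x\in\cS$ and $T\in(0,1]$,
\[
 \frac cT\,|\Lambda_T^{-1}x|^2\le\mathcal E^{\rm ant}_T(x)\le\mathcal E_T(x)
 \le\frac1{cT}\,|\Lambda_T^{-1}x|^2 .
\]
In particular, $\mathcal E_T(x)\asymp T^{-1-2w(x)}$ as $T\to0$ for each
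$x\in\cS\setminus\{0\}$.
\end{thm}

\begin{proof}
The space $\cS$ is invariant under $C_0,\dots,C_q$, hence under the flow and its
inverse. So $Lu\in\cS$ for every control, and $x+Lu=0$ forces $x\in\cS$. For the rest
we restrict the system to $\cS$.

\medskip\noindent\textbf{Step 1. (Rescaling)}
For $t\in[0,1]$ put
\[
 \hat x_t=\Lambda_T^{-1}x_{Tt},\qquad\hat u_t=Tu_{Tt},\qquad
 \hat\beta^j_t=T^{-H_j}\beta^j_{Tt},\qquad\hat C_j=T^{H_j}\Lambda_T^{-1}C_j\Lambda_T .
\]
The process $\hat\beta$ has the law of $\beta$. By (R1), its flow with matrices
$\hat C_j$ is $\Lambda_T^{-1}\Phi_{Tt,Ts}\Lambda_T$. Since $\Lambda_T^{-1}B=B$, the
process $\hat x$ solves \eqref{eq:sys} with data $(\hat C_j,B,\hat\beta,\hat u)$. Also
\begin{equation}\label{eq:energy}
 \int_0^T|u_t|^2\,\ud t=T^{-1}\int_0^1|\hat u_t|^2\,\ud t .
\end{equation}
In the basis $(e_k)$, the $(k',k)$ entry of $\hat C_j$ is $T^{H_j+w_k-w_{k'}}$ times
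that of $C_j$. The latter vanishes unless $w_{k'}\le w_k+H_j$, because
$C_j\cS_w\subset\cS_{w+H_j}$. Hence the rescaled coefficients, for $T\in(0,1]$, form a
bounded set $\Theta$.

\medskip\noindent\textbf{Step 2. (Upper bound)}
For every $T$ we have
\[
 \hat C_{I_k}b_k=T^{w_k}\Lambda_T^{-1}C_{I_k}b_k=e_k .
\]
As $\Br=\emptyset$, Proposition \ref{prop:sat} shows that attainability is preserved
by each $\hat C_j$, $0\le j\le q$. So the $e_k$ are attainable uniformly over
$\Theta$. Proposition \ref{prop:exact} with $h=1$ gives an adapted null control with
$\E\sup_t|\hat u_t|^2\le C|\Lambda_T^{-1}x|^2$, where $C$ does not depend on $T$. Now
use \eqref{eq:energy}.

\medskip\noindent\textbf{Step 3. (Lower bound)}
Let $\hat G$ be the inverse of the rescaled flow. Any null control, adapted or not,
satisfies $\Lambda_T^{-1}x=-\int_0^1\hat G_tB\hat u_t\,\ud t$ a.s. Taking expectations
and applying the Cauchy--Schwarz inequality,
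\[
 |\Lambda_T^{-1}x|^2\le\E\int_0^1|\hat G_tB|^2\,\ud t\ \cdot\ \E\int_0^1|\hat u_t|^2\,\ud t .
\]
The first factor is bounded over $\Theta$ by (R4), and \eqref{eq:energy} gives the
bound. Finally, $|\Lambda_T^{-1}x|\asymp T^{-w(x)}$ for fixed $x\ne0$.
\end{proof}

\begin{rmk}
In \eqref{eq:ex} the initial state is the image of the control direction under the
noise matrix. Hence $w(x)=H$, which gives the order $T^{-1-2H}$ stated in Section
\ref{sec:examples}.
\end{rmk}

\section{Coupled heat equations}\label{sec:heat}

We return to arbitrary Hurst indices in $(1/4,1)$. Let $D\subset\R^d$ be a bounded
connected open set with smooth boundary, let $D_0\subset D$ be open and nonempty, and
let $\Delta$ be the Dirichlet Laplacian on $D$. Consider the $\R^n$-valued equation
\[
 \ud y_t=(\Delta y_t+Ay_t+\mathbf 1_{D_0}Bu_t)\,\ud t+\sum_{j=1}^qC_jy_t\circ\ud\beta^j_t .
\]
The matrices commute with $\Delta$, so its mild solution in $L^2(D;\R^n)$ is
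\begin{equation}\label{eq:heat}
 y_t=\Phi_{t,0}\,e^{t\Delta}y_0+\int_0^t\Phi_{t,s}\,e^{(t-s)\Delta}\mathbf 1_{D_0}Bu_s\,\ud s .
\end{equation}
We define $\mathcal A_T$ and $\mathcal U_T$ as before, for controls with values in
$L^2(D;\R^m)$, and write $|\cdot|$ for $L^2(D)$ norms.

\begin{thm}\label{thm:heat}
Let $T>0$. If $\cS=\R^n$, then for every $y_0\in L^2(D;\R^n)$ there is
$u\in\mathcal U_T$ with $y_T=0$ a.s. If $\cS\ne\R^n$, there is $y_0$ for which no
$u\in\mathcal A_T$ achieves this.
\end{thm}

\begin{proof}
\noindent\textbf{Step 1. (Necessity)}
Let $\varphi$ be a normalized eigenfunction of $-\Delta$ with eigenvalue $\mu$. Then
$e^{\mu t}\int_Dy_t\varphi$ solves \eqref{eq:mild} with the control
$e^{\mu t}\int_{D_0}u_t\varphi$. Take $y_0=x\varphi$ with $x\notin\cS$ and apply
\eqref{eq:anc}.

\medskip\noindent\textbf{Step 2. (One block)}
Assume $\cS=\R^n$. Let $\Pi_\mu$ be the spectral projection of $-\Delta$ on $[0,\mu]$.
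The spectral inequality of \cite{LR95,LZ98} states that
$|f|\le Ce^{C\sqrt\mu}|\mathbf 1_{D_0}f|$ for all $f$ in the range of $\Pi_\mu$. So
$\Pi_\mu\mathbf 1_{D_0}$ has an inverse $J_\mu$ on that range, of norm at most
$Ce^{C\sqrt\mu}$ after enlarging $C$.

Let $s\ge0$, $h\in(0,1]$ and $\mu=h^{-3}$. With $U^h$ from Proposition
\ref{prop:exact}, use the adapted control
\[
 u_{s+t}=(U^h_t\circ\theta_s)\,J_\mu e^{t\Delta}\Pi_\mu y_s,\qquad 0\le t<h,
\]
and no control on $[s+h,s+2h)$. Since
$\Pi_\mu e^{(h-t)\Delta}\mathbf 1_{D_0}J_\mu e^{t\Delta}\Pi_\mu=e^{h\Delta}\Pi_\mu$,
formula \eqref{eq:heat} gives
\[
 \Pi_\mu y_{s+h}=\Phi_{s+h,s}\Big(\Big(\Id+\int_0^hG_tBU^h_t\,\ud t\Big)\circ\theta_s\Big)
 e^{h\Delta}\Pi_\mu y_s=0 .
\]
Hence $|y_{s+2h}|\le|\Phi_{s+2h,s+h}|\,e^{-\mu h}\,|y_{s+h}|$. By Lemma \ref{lem:exp}
and the bound on $U^h$, there are random variables $\Xi^h=\cO(h^{-N})$ with
\begin{equation}\label{eq:block}
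 \sup_{s\le t<s+2h}|u_t|\le(\Xi^h\circ\theta_s)\,e^{Ch^{-3/2}}|y_s|,\qquad
 |y_{s+2h}|\le(\Xi^h\circ\theta_s)\,e^{Ch^{-3/2}-h^{-2}}|y_s| .
\end{equation}

\medskip\noindent\textbf{Step 3. (Iteration)}
We may assume $T\le1$. Apply Step 2 on consecutive blocks $[s_j,s_{j+1}]$ of length
$2h_j$, where $h_j=2^{-j-1}T$ and $s_1=0$. Then $s_j\uparrow T$. Given $p$, use
H\"older's inequality in \eqref{eq:block} with exponents $P h_j^{-\eta}$, where $P$ is
so large that their reciprocals sum to at most $1/p$. With
$\zeta_j=C_ph_j^{-N-1}e^{Ch_j^{-3/2}}$ this gives
\[
 \|y_{s_j}\|_p\le|y_0|\prod_{i<j}\zeta_ie^{-h_i^{-2}},\qquad
 \Big\|\sup_{s_j\le t<s_{j+1}}|u_t|\Big\|_p\le|y_0|\,\zeta_j\prod_{i<j}\zeta_ie^{-h_i^{-2}} .
\]
For large $i$, the $i$th factor is at most $\exp(-h_i^{-2}/2)$. So the product is
$O(\exp(-h_j^{-2}/8))$, and the second bound is summable in $j$. Thus
$u\in\mathcal U_T$, the solution is continuous on $[0,T]$, and $y_T=\lim_jy_{s_j}=0$.
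\end{proof}

\section{Outlook and conclusion}

For Hurst indices in $(1/4,1)$, the only noises that separate adapted from
anticipating controllability are the Brownian ones. Their effect is captured entirely
by the side condition in Definition \ref{def:S}(c).

Several questions are not addressed here. The control enters only the drift, whereas
the Brownian theory also allows it in the diffusion. Theorem \ref{thm:cost} excludes
Brownian components, and we have not determined how its constants degenerate as a
Hurst index tends to $1/2$. The restriction $H_j>1/4$ is used for the existence of the
canonical rough path and in \eqref{eq:quarter}. Finally, Theorem \ref{thm:heat} needs
noise coefficients that do not depend on the space variable. For Brownian noise, a
space-dependent coefficient can destroy null controllability even for one equation
\cite{HL26}. We do not know whether fractional noise can do the same.

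\appendix
\section{Linear RDEs on short intervals}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:exp}]
By (R2) we may take $s=0$ and rescale $[0,h]$ to $[0,1]$. This replaces $S^I$ by
$h^{w(I)}S^I$, and $\Phi$ by the flow $\Phi^h$ with matrices $h^{H_j}C_j$. These are
bounded by $M\ge\max_j|C_j|$, so (R4) holds for $\Phi^h$ uniformly in $h$.

Choose $k_0$ larger than the length of every word in $\mathcal J$, with
$k_0H_*\ge2a$. By (O2), each of the finitely many words outside $\mathcal J$ of length
at most $k_0$ contributes $\cO(h^a)$. It remains to bound
\[
 Q_h=\sup_{t\le1}\Big|\Phi^h_{t,0}-\sum_{|I|\le k_0}h^{w(I)}S^I_{0,t}C_I\Big| .
\]
Consider the event $\Omega_h=\{c_0(q+1)MX\le\frac13h^{-H_*/2}\}$. On it, (R1) bounds
the total contribution of the words of length $k$ by $(\frac13h^{H_*/2})^k$. Therefore
$Q_h\le h^a$ on $\Omega_h$. Also $|\Phi^h_{t,0}-\Id|\le\frac12$ there, so that
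$|(\Phi^h_{t,0})^{-1}|\le2$.

The Gaussian tail of $X$ gives $\PP(\Omega_h^c)\le C\exp(-h^{-H_*}/C)$. By (R1) and
(R4), $\|Q_h\|_{2p}\le\exp(Cp^b)$. For $p=Ph^{-\eta}$, the Cauchy--Schwarz inequality
yields
\[
 \|Q_h\mathbf 1_{\Omega_h^c}\|_p\le C\exp\Big(CP^bh^{-\eta b}-\frac{h^{\eta-H_*}}{2CP}\Big).
\]
If $\eta(b+1)<H_*$, then for each $P$ the right side is bounded by a constant times any
prescribed power of $h$. This proves the first estimate in \eqref{eq:exp}. The same
argument on $\Omega_h^c$ shows that $\sup_{t\le1}|(\Phi^h_{t,0})^{-1}|=\cO(1)$.

Taking for $\mathcal J$ the empty word alone, and then all words of length at most
one, we obtain
\[
 \Phi-\Id=\cO(h^{H_*}),\qquad
 \Phi_{h,0}-\Id=\sum_{j=0}^q\beta^j_h\,C_j+\cO(h^{2H_*}).
\]
The remaining claims follow from (O1) and the identities
\[
 \Phi^{-1}-\Id=-\Phi^{-1}(\Phi-\Id)=-(\Phi-\Id)+\Phi^{-1}(\Phi-\Id)^2 .\qedhere
\]
\end{proof}

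\begin{thebibliography}{FGHT26}\small

\bibitem[ABDG09]{ABDG09} F. Ammar-Khodja, A. Benabdallah, C. Dupaix, M. Gonz\'alez-Burgos.
A Kalman rank condition for the localized distributed controllability of a class of linear
parabolic systems. \emph{J. Evol. Equ.} 9 (2009), 267--291.

\bibitem[BQT06]{BQT06} R. Buckdahn, M. Quincampoix, G. Tessitore. A characterization of
approximately controllable linear stochastic differential equations. In \emph{Stochastic
Partial Differential Equations and Applications VII}, Chapman \& Hall/CRC, 2006, 53--60.

\bibitem[CLL13]{CLL13} T. Cass, C. Litterer, T. Lyons. Integrability and tail estimates for
Gaussian rough differential equations. \emph{Ann. Probab.} 41 (2013), 3026--3050.

\bibitem[Che03]{Che03} P. Cheridito. Arbitrage in fractional Brownian motion models.
\emph{Finance Stoch.} 7 (2003), 533--553.

\bibitem[CQ02]{CQ02} L. Coutin, Z. Qian. Stochastic analysis, rough path analysis and
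fractional Brownian motions. \emph{Probab. Theory Related Fields} 122 (2002), 108--140.

\bibitem[Dol26]{Dol26} Y. Dolinsky. High-frequency exponential-utility maximization under
fractional Brownian motion. arXiv:2608.05357.

\bibitem[Fad26]{Fad26} M. Fadili. A noncommutative Kalman condition for null controllability
of backward stochastic parabolic systems. arXiv:2608.01836.

\bibitem[FGHT26]{FGHT26} P. K. Friz, I. Gasteratos, U. Horst, S. Theodorakopoulos. Mean-field
games with rough common noise: the linear-quadratic case. arXiv:2602.19210.

\bibitem[FR13]{FR13} P. K. Friz, S. Riedel. Integrability of (non-)linear rough differential
equations and integrals. \emph{Stoch. Anal. Appl.} 31 (2013), 336--358.

\bibitem[FV10]{FV10} P. K. Friz, N. B. Victoir. \emph{Multidimensional Stochastic Processes
as Rough Paths}. Cambridge University Press, 2010.

\bibitem[Gor08]{Gor08} D. Goreac. A Kalman-type condition for stochastic approximate
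controllability. \emph{C. R. Math. Acad. Sci. Paris} 346 (2008), 183--188.

\bibitem[GMR21]{GMR21} P. Guasoni, Y. Mishura, M. R\'asonyi. High-frequency trading with
fractional Brownian motion. \emph{Finance Stoch.} 25 (2021), 277--310.

\bibitem[HP13]{HP13} M. Hairer, N. S. Pillai. Regularity of laws and ergodicity of
hypoelliptic SDEs driven by rough paths. \emph{Ann. Probab.} 41 (2013), 2544--2598.

\bibitem[HHL26]{HHL26} Y. Han, Y. Hu, Y. Li. Dynamic programming principle for controlled
systems driven by fractional Brownian motions and related backward stochastic Riccati
equations. arXiv:2611.00535.

\bibitem[HHS13]{HHS13} Y. Han, Y. Hu, J. Song. Maximum principle for general controlled
systems driven by fractional Brownian motions. \emph{Appl. Math. Optim.} 67 (2013), 279--322.

\bibitem[HZ05]{HZ05} Y. Hu, X. Y. Zhou. Stochastic control for linear systems driven by
fractional noises. \emph{SIAM J. Control Optim.} 43 (2005), 2245--2277.

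\bibitem[HL26]{HL26} F. Huang, Z. Liu. A counterexample to single-control null
controllability of stochastic heat equations. arXiv:2611.34337.

\bibitem[JK81]{JK81} V. Jurdjevic, I. Kupka. Control systems on semi-simple Lie groups and
their homogeneous spaces. \emph{Ann. Inst. Fourier} 31 (1981), 151--179.

\bibitem[Kal60]{Kal60} R. E. Kalman. Contributions to the theory of optimal control.
\emph{Bol. Soc. Mat. Mexicana} 5 (1960), 102--119.

\bibitem[LR95]{LR95} G. Lebeau, L. Robbiano. Contr\^ole exact de l'\'equation de la chaleur.
\emph{Comm. Partial Differential Equations} 20 (1995), 335--356.

\bibitem[LZ98]{LZ98} G. Lebeau, E. Zuazua. Null-controllability of a system of linear
thermoelasticity. \emph{Arch. Rational Mech. Anal.} 141 (1998), 297--329.

\bibitem[Liu14]{Liu14} X. Liu. Controllability of some coupled stochastic parabolic systems
with fractional order spatial differential operators by one control in the drift.
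\emph{SIAM J. Control Optim.} 52 (2014), 836--860.

\bibitem[L\"u11]{Lu11} Q. L\"u. Some results on the controllability of forward stochastic heat
equations with control on the drift. \emph{J. Funct. Anal.} 260 (2011), 832--851.

\bibitem[LW26]{LW26} Q. L\"u, Y. Wang. A unified Kalman-type classification of
controllability for linear stochastic systems. arXiv:2610.14975.

\bibitem[LZ16]{LZ16} Q. L\"u, X. Zhang. A mini-course on stochastic control. arXiv:1612.02523.

\bibitem[Lyo98]{Lyo98} T. Lyons. Differential equations driven by rough signals.
\emph{Rev. Mat. Iberoamericana} 14 (1998), 215--310.

\bibitem[Pen94]{Pen94} S. Peng. Backward stochastic differential equation and exact
controllability of stochastic control systems. \emph{Progr. Natur. Sci.} 4 (1994), 274--284.

\bibitem[Sei88]{Sei88} T. I. Seidman. How violent are fast controls?
\emph{Math. Control Signals Systems} 1 (1988), 89--95.

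\bibitem[ZH22]{ZH22} Y. Zheng, Y. Hu. The global maximum principle for optimal control of
partially observed stochastic systems driven by fractional Brownian motion. arXiv:2212.05334.

\end{thebibliography}
\end{document}
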